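\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[A short proof of the modulation approximation]
{A short proof of the modulation approximation\\ for the non-isentropic Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Pu showed that the one-dimensional non-isentropic Euler-Poisson system has solutions which follow a wave packet governed by the nonlinear Schr\"odinger (NLS) equation, with an $\cO(\epsilon^{3/2})$ error in Sobolev norms, for times of order $\epsilon^{-2}$. We give a short, self-contained proof of this theorem. We choose solutions of constant entropy, add a multiple of a conserved quadratic density to the unknown, and estimate the antiderivative of the error. All resonances then become trivial. No weight function and no frequency splitting of the error are needed, and a single normal-form transform yields the energy estimate.
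\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

With all physical constants normalized to one, the ions of a one-dimensional plasma with Boltzmann electrons obey the non-isentropic Euler-Poisson system
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\partial_t n+\partial_x(nu)=0,\\
&\partial_t u+u\partial_x u+\partial_x T+\frac{T}{n}\partial_x n+\partial_x\phi=0,\\
&\partial_t T+u\partial_x T+(\gamma-1)T\partial_x u=0,\\
&-\partial_x^2\phi+e^{\phi}=n.
\end{aligned}\right.
\end{equation}
The unknowns are the density $n$, the velocity $u$, the temperature $T$ and the potential $\phi$. The adiabatic exponent $\gamma>1$ is fixed.

Most work on small solutions assumes that the pressure is a function of the density. In that setting Guo and Pausader \cite{GP11} constructed global irrotational solutions in three dimensions, and Guo and Pu \cite{GP14} justified the KdV limit. Holmer and Zhang \cite{HZ26} recently determined the order of the shortest lifespan of small one-dimensional isothermal solutions. The NLS approximation was justified by Liu and Pu \cite{LP19} in the isothermal case, with a remark that the result extends to $\gamma$-laws, and by Liu, Lu and Pu \cite{LLP25} for two counterpropagating packets. The system \eqref{EP} was treated by Liu and Pu in \cite{LP25}. The purpose of this paper is to prove their theorem in a simpler way.

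The acoustic waves near $(n,u,T)=(1,0,1)$ have the dispersion relation
\begin{equation}\label{disp}
\omega(k)=kq(k),\qquad q(k)=\sqrt{\gamma+\kappa(k)},\qquad \kappa(k)=\frac{1}{1+k^2}.
\end{equation}
For $k_0\neq0$ put $\omega_0=\omega(k_0)$, $q_0=q(k_0)$, $c_g=\omega'(k_0)$ and
\[
X=\epsilon(x-c_gt),\qquad \tau=\epsilon^2t,\qquad E=e^{i(k_0x-\omega_0t)}.
\]
A multiple-scale expansion which starts from the wave packet
\begin{equation}\label{packet}
\epsilon\Psi_{NLS}=\epsilon A(X,\tau)E\,(1,q_0,\gamma-1)^{\top}+c.c.
\end{equation}
leads to the NLS equation
\begin{equation}\label{NLS}
\partial_\tau A=i\mu_1\partial_X^2A+i\mu_2|A|^2A.
\end{equation}
The real constants $\mu_1,\mu_2$ are recalled in Subsection \ref{formal}. We prove the following result, which is \cite[Theorem 1.1]{LP25}.

\begin{theorem}\label{main}
Let $s_A\geq6$, $k_0\neq0$ and $C_1,T_0>0$. There are $C_2,\epsilon_0>0$ with the following property. Suppose that $A\in C([0,T_0],H^{s_A}(\R,\mathbb C))$ solves \eqref{NLS}, that $\sup_\tau\|A(\cdot,\tau)\|_{H^{s_A}}\leq C_1$, and that $0<\epsilon<\epsilon_0$. Then \eqref{EP} has a solution with $(n-1,u,T-1)\in C([0,T_0/\epsilon^2],H^{s_A}(\R,\R))^3$ and
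\[
\sup_{t\in[0,T_0/\epsilon^2]}\big\|(n-1,u,T-1)^{\top}-\epsilon\Psi_{NLS}\big\|_{H^{s_A}}\leq C_2\epsilon^{3/2}.
\]
\end{theorem}

For semilinear equations without quadratic terms, results of this kind follow from Gronwall's inequality \cite{KSM92}. Quadratic terms have to be removed by a normal-form transform \cite{Sh85,K88}, and here this meets two obstacles. The first is the resonance between the packet and long waves. It is usually handled by an $\epsilon$-dependent weight near the wave number zero \cite{S98,SW11,DSW16}. The transform is then no longer close to the identity, and it creates new terms which must be removed in turn. The second obstacle is the loss of derivatives. It is handled by using the transform to modify the energy, an idea of Hunter, Ifrim, Tataru and Wong \cite{HITW15} which was brought to the NLS approximation in \cite{D17,DH18,CW17}. The proof in \cite{LP25} combines the weight, a frequency splitting, two low-frequency transforms and a third transform inside the energy. It also has to deal with resonances at $\pm2k_0$. Our proof differs from it in three respects.

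Firstly, Theorem \ref{main} leaves the choice of the solution free. We take $T=n^{\gamma-1}$, that is, constant entropy. This removes the third mode and the resonances at $\pm2k_0$. Stability under perturbations of the entropy is not part of the theorem, and we do not address it. The remaining problem is solved from the beginning: no estimate from \cite{LP19,LP25} is used.

Secondly, we remove the resonance with long waves by an algebraic substitution. This is the main point. With $\rho=n-1$, the three quantities $\rho$, $u$ and $\rho u$ are conserved densities. Hence
\begin{equation}\label{V}
V=(\rho,u)^{\top}+\rho u\,\bd
\end{equation}
satisfies a system of conservation laws for every $\bd\in\R^2$, and one choice of $\bd$ makes the mean quadratic flux of the carrier wave vanish. We then write the error in $V$ as $\partial_xW$. In the equation for $W$, a resonant interaction has either its input or its output at the wave number zero. The derivative on $W$ cancels the first kind, and the choice of $\bd$ cancels the second. The equation is therefore transparent in the sense of \cite{JMR00}, and $W$ can be estimated in an ordinary Sobolev norm.

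Thirdly, we never compute the $\cO(\epsilon^2)$ terms which lose a derivative. We only record that their principal part is a differential operator. One scalar correction of the energy then absorbs all of them. This condenses the corrections made term by term in \cite{D17,LP19,LP25}.

The closest precedent for \eqref{V} known to us is Schneider's short proof of the NLS approximation for the KdV equation by the Miura transformation \cite{S11}. That transformation removes all quadratic terms, whereas \eqref{V} removes a single value of their symbol. The identity behind our choice of $\bd$, that the mean flux is the group velocity times the mean density, is familiar from Whitham's modulation theory \cite{W74}. The use of an antiderivative is borrowed from the stability theory of viscous shocks \cite{G86}. The higher-order approximation and its Fourier truncation follow the pattern of \cite{SW11,DSW16}.

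\textbf{Notations.} We fix an integer $s\geq s_A$. Constants implied by $\lesssim$ and $\cO$ depend only on $\gamma,k_0,s,C_1,T_0$, and $\epsilon$ is small in terms of these. The symbol $\cO_Y(\delta)$ denotes a function whose norm in $Y$ is $\lesssim\delta$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2$, and
\[
\widehat a(k)=\frac1{2\pi}\int a(x)e^{-ikx}dx,\qquad D=-i\partial_x,\qquad D_X=-i\partial_X,\qquad K=\kappa(D).
\]
For integers $r\geq1$ let $\cB^r=H^r+W^{r,\infty}$. This space is a Banach algebra, and $\|ab\|_{H^r}\lesssim\|a\|_{\cB^r}\|b\|_{H^r}$. Finally $H^\infty=\bigcap_rH^r$.

\textbf{Organization.} Section 2 introduces the unknown $V$ and derives the NLS equation. Section 3 estimates the residual. Section 4 gives the equation for $W$, Section 5 constructs the normal-form transform, and Section 6 proves Theorem \ref{main}.

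\section{\textbf{A new unknown and the formal NLS approximation}}

The function $q$ is even and strictly decreasing on $[0,\infty)$. Differentiating $\omega^2$ gives $q\omega'=\gamma+\kappa^2$. Hence $\omega$ is odd and strictly increasing, and
\begin{equation}\label{speeds}
q_0c_g=\gamma+\kappa(k_0)^2,\qquad 0<c_g<q_0<q(0)=\omega'(0),\qquad q_0>\sqrt\gamma.
\end{equation}

\subsection{\textbf{The new unknown}}
Set $T=n^{\gamma-1}$, $\rho=n-1$ and $h(\rho)=\frac{\gamma}{\gamma-1}\big((1+\rho)^{\gamma-1}-1\big)$. The third equation of \eqref{EP} then follows from the first, and \eqref{EP} reduces to
\begin{equation}\label{isen}
\begin{gathered}
\partial_t\rho+\partial_x(u+\rho u)=0,\qquad
\partial_tu+\partial_x\big(\tfrac12u^2+h(\rho)+\phi\big)=0,\\
\phi=K\rho-K(e^\phi-1-\phi).
\end{gathered}
\end{equation}
Multiply the first equation by $u$ and the second by $\rho$, add, and use $\rho=e^\phi-1-\partial_x^2\phi$ in the term $\rho\partial_x\phi$. This gives
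\[
\partial_t(\rho u)+\partial_x\Big(\tfrac12u^2+\rho u^2+\int_0^\rho yh'(y)\,dy+e^\phi-1-\phi-\tfrac12(\partial_x\phi)^2\Big)=0.
\]
The map $(\rho,u)\mapsto V$ in \eqref{V} is an analytic diffeomorphism near $0\in\R^2$. In the new unknown we obtain
\begin{equation}\label{cons}
\partial_tV+\partial_xF(V)=0,\qquad F=f+g,
\end{equation}
where $f$ is an analytic function near $0\in\R^2$ and $g$ is nonlocal:
\begin{align*}
f(V)&=\begin{pmatrix}u+\rho u\\ \frac12u^2+h(\rho)\end{pmatrix}
+\Big(\tfrac12u^2+\rho u^2+\int_0^\rho yh'(y)\,dy\Big)\bd,\\
g(V)&=\begin{pmatrix}0\\ \phi\end{pmatrix}+\Big(e^\phi-1-\phi+\tfrac12(D\phi)^2\Big)\bd .
\end{align*}

\begin{lemma}\label{flux}
Let $r\geq1$ be an integer. Near $0\in\cB^r$, the maps $f$ and $g$ are analytic with values in $\cB^r$. Their derivatives $V\mapsto f'(V)$ and $V\mapsto g'(V)$ are analytic with values in $\mathcal L(H^r,H^r)$ and $\mathcal L(H^r,H^{r+1})$, respectively. Each Taylor term of $F$ at $0$ is built from products and the multipliers $K$ and $DK$, with real coefficients.
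\end{lemma}

\begin{proof}
For $f$ this follows from the algebra properties of $\cB^r$. The operator $K$ is the convolution with $\frac12e^{-|x|}$, and it gains two derivatives in both scales $\cB^r$ and $H^r$. By the implicit function theorem, the last equation of \eqref{isen} defines an analytic map $\rho\mapsto\phi$ from a ball in $\cB^r$ to $\cB^{r+2}$. Its Taylor terms are found by iterating that equation. Its derivative is
\[
\dot\rho\longmapsto\dot\phi=\big(1+K(e^\phi-1)\big)^{-1}K\dot\rho .
\]
By the Neumann series, this operator depends analytically on $\rho$ as an element of $\mathcal L(H^r,H^{r+2})$. The corresponding variation of $g$ is $(0,\dot\phi)^\top+\big((e^\phi-1)\dot\phi+D\phi\,D\dot\phi\big)\bd$. Since $D\phi\in\cB^{r+1}$, the lemma follows.
\end{proof}

Write $F(V)=L(D)V+Q(V,V)+\cdots$ with $Q$ symmetric and bilinear. From $(\rho,u)^\top=V-V_1V_2\bd+\cdots$ and $\phi=K\rho-\frac12K(K\rho)^2+\cdots$ we find
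\begin{equation}\label{Q}
\begin{split}
L(k)={}&\begin{pmatrix}0&1\\ q(k)^2&0\end{pmatrix},\\
Q(V,V)={}&\begin{pmatrix}V_1V_2\\ \frac12V_2^2+\frac12\gamma(\gamma-2)V_1^2-\frac12K(KV_1)^2\end{pmatrix}\\
&+\tfrac12\big(V_2^2+\gamma V_1^2+(KV_1)^2+(DKV_1)^2\big)\bd-L(D)(V_1V_2\bd).
\end{split}
\end{equation}
The symbol of $Q$ is defined by $Q(\zeta e^{ikx},\eta e^{i\ell x})=Q_{k,\ell}(\zeta,\eta)e^{i(k+\ell)x}$. Let $\be=(1,q_0)^\top$.

\begin{lemma}\label{null}
There is $\bd\in\R^2$ such that $Q_{k_0,-k_0}(\be,\be)=0$.
\end{lemma}

\begin{proof}
The first term of $Q$ in \eqref{Q} contributes a real vector $\bd_0$ which does not depend on $\bd$. By \eqref{speeds}, the second contributes
\[
\tfrac12\big(q_0^2+\gamma+(1-k_0^2)\kappa(k_0)^2\big)\bd=\big(\gamma+\kappa(k_0)^2\big)\bd=q_0c_g\bd.
\]
The third contributes $-q_0L(0)\bd$. Thus $Q_{k_0,-k_0}(\be,\be)=\bd_0+q_0(c_g-L(0))\bd$. The eigenvalues of $L(0)$ are $\pm q(0)$, so $c_g-L(0)$ is invertible.
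\end{proof}

We fix this $\bd$ from now on.

\subsection{\textbf{The formal expansion}}\label{formal}
Let
\[
S(k)=\begin{pmatrix}1&1\\ q(k)&-q(k)\end{pmatrix},\qquad \Omega=\diag\big(\omega(D),-\omega(D)\big).
\]
In terms of $v=(v^+,v^-)^\top=S(D)^{-1}V$, the system \eqref{cons} reads
\begin{equation}\label{diag}
\partial_tv+i\Omega v+\partial_xG(v)=0,\qquad G(v)=S(D)^{-1}\big(F-L(D)\big)\big(S(D)v\big).
\end{equation}
We insert $\sum_{p=1}^4\epsilon^pv_p$, where $v_p=\sum_{|j|\leq p}v_{pj}(X,\tau)E^j$ and $v_{p,-j}=\overline{v_{pj}}$. We prescribe
\begin{equation}\label{prescribed}
v_1=(AE+c.c.,\,0)^\top,\qquad v_{21}^+=A_1,\qquad v_{31}^+=v_{41}^+=0,
\end{equation}
with $A_1$ still to be chosen. A multiplier $P(D)$ acts on the coefficient of $E^j$ by the Taylor series of $P(jk_0+\epsilon D_X)$. With this rule $G$ becomes a formal series $\sum_{p\geq2}\epsilon^pG_p$, in which $G_p=\sum_{|j|\leq p}G_{pj}E^j$ is real-valued and depends only on $v_1,\dots,v_{p-1}$. For $j\geq1$ we require that, modulo $\epsilon^5$,
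\begin{equation}\label{harm}
\begin{split}
\big(\pm\omega(jk_0+\epsilon D_X)-j\omega_0-\epsilon c_gD_X-i\epsilon^2\partial_\tau\big)&\sum_p\epsilon^pv_{pj}^\pm\\
+(jk_0+\epsilon D_X)&\sum_p\epsilon^pG_{pj}^\pm=0.
\end{split}
\end{equation}
Unless $(j,\pm)=(1,+)$, the first operator begins with the nonzero number $jk_0(\pm q(jk_0)-q_0)$. In these cases \eqref{harm} determines $v_{pj}^\pm$ recursively. It remains to treat the case $(1,+)$ and to choose the mean values $v_{p0}$.

Give $A$, $\overline A$ and $D_X$ the weight one, and $A_1$, $\overline{A_1}$ the weight two. Throughout the recursion, $G_{pj}$ and the coefficients $v^\pm_{pj}$ not fixed by \eqref{prescribed} are sums of monomials of weight $p$ in these amplitudes and their $X$-derivatives. Each monomial has at least two factors, and its unbarred factors outnumber the barred ones by $j$. (The term $\partial_\tau v_{22}$, which occurs at order $\epsilon^4$, is put in this form by \eqref{NLS}.)

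\emph{Order $\epsilon^2$.} We have $G_{21}=0$, and Lemma \ref{null} gives
\[
G_{20}=2S(0)^{-1}Q_{k_0,-k_0}(\be,\be)|A|^2=0.
\]
We put $v_{20}=0$. The case $(1,+)$ of \eqref{harm} holds at this order, $v_{21}^-=0$, and $v_{22}$ is a real vector times $A^2$.

\emph{Order $\epsilon^3$.} All symbols are real, so $k_0G_{31}^+=-\mu_2|A|^2A$ with $\mu_2\in\R$. The case $(1,+)$ of \eqref{harm} is then the NLS equation \eqref{NLS}, with $\mu_1=\frac12\omega''(k_0)$.

In $G_{30}$, the monomials $A\overline{A_1}$ and $\overline AA_1$ have the same coefficient as $|A|^2$ has in $G_{20}$, namely zero. So $G_{30}$ is a combination of $\overline A\partial_XA$ and its conjugate. By \eqref{NLS},
\[
\partial_\tau(\overline A\partial_XA)=i\partial_X\Big(\mu_1\big(\overline A\partial_X^2A-|\partial_XA|^2\big)+\tfrac12\mu_2|A|^4\Big).
\]
We can therefore define $v_{30}$, and a real-valued sum $z$ of monomials of weight four, by
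\begin{equation}\label{mean3}
\big(c_g\mp q(0)\big)v_{30}^\pm=G_{30}^\pm,\qquad \partial_\tau v_{30}=\partial_Xz .
\end{equation}

\emph{Order $\epsilon^4$.} We define $v_{40}$ by
\begin{equation}\label{mean4}
\big(c_g\mp q(0)\big)v_{40}^\pm=G_{40}^\pm+z^\pm .
\end{equation}
A monomial in $G_{41}$ has an odd number of factors, hence exactly three. The case $(1,+)$ of \eqref{harm} therefore has the form
\begin{equation}\label{A1}
\partial_\tau A_1=i\mu_1\partial_X^2A_1+\mu_3|A|^2A_1+\mu_4A^2\overline{A_1}+Y.
\end{equation}
Here $\mu_3,\mu_4$ are constants, and $Y$ is a combination of $\partial_X^3A$, $|A|^2\partial_XA$ and $A^2\partial_X\overline A$. We let $A_1$ be the solution with $A_1(\cdot,0)=0$.

\begin{lemma}\label{reg}
For $A$ as in Theorem \ref{main} and $p\leq4$, the functions $v_{pj}$ and $G_{pj}$ are bounded in $C([0,T_0],H^{5-p})$, and $\partial_\tau v_{pj}$ is bounded in $C([0,T_0],L^2)$.
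\end{lemma}

\begin{proof}
By \eqref{NLS}, $\partial_\tau^\nu A$ is bounded in $C([0,T_0],H^{6-2\nu})$ for $\nu\leq2$. So $Y$ is bounded in $H^3$. Since \eqref{A1} is linear over $\R$, Duhamel's formula and Gronwall's inequality give a solution $A_1$ which is bounded in $C([0,T_0],H^3)\cap C^1([0,T_0],H^1)$. Now consider a monomial with at least two factors. If its weight is at most three, its factors are among $A,\partial_XA,A_1$ and their conjugates, and it lies in the same space as $A_1$. If its weight is four, $\partial_X^2A$ and $\partial_XA_1$ may occur as well, and it lies in $C([0,T_0],H^2)\cap C^1([0,T_0],L^2)$.
\end{proof}

\begin{remark}\rm
The constants $\mu_1,\mu_2$ are those of \cite[Section 2]{LP25}. There one diagonalizes the linear part of \eqref{EP}, adds terms $\epsilon^2E^{\pm2}$ and $\epsilon^2E^0$ to the packet, and reads off \eqref{NLS} at $\epsilon^3E$. The added terms are determined uniquely in $L^2$ by the equations at $\epsilon^2E^2$ and $\epsilon^3E^0$, because $2\omega_0\notin\{0,\pm\omega(2k_0)\}$ and $c_g\notin\{0,\pm\omega'(0)\}$. Our expansion with $A_1=0$, rewritten in $(n,u,T)$, solves \eqref{EP} modulo $\epsilon^4$. It has the form just described, since at order $\epsilon^2$ the quadratic part of the change of unknowns affects only $E^0$ and $E^{\pm2}$. Hence both expansions give the same equation for $A$.
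\end{remark}

\section{\textbf{Truncated approximation and estimates for the residual}}

Let $\chi$ be the Fourier projection, in the variable $X$, onto $|\xi|\leq|k_0|/(2\epsilon)$. For a finite sum $a=\sum_ja_j(X,\tau)E^j$ put
\[
[a](x,t)=\sum_j(\chi a_j)\big(\epsilon(x-c_gt),\epsilon^2t\big)E^j .
\]
The $j$-th term has its spectrum in $I_j=\{k:|k-jk_0|\leq|k_0|/2\}$. For functions with spectrum in a fixed bounded set, all $H^r$ norms are equivalent. We write $a\in H^r$ if all $a_j$ are bounded in $C([0,T_0],H^r)$. By scaling,
\begin{equation}\label{scaling}
\|[a]\|\lesssim\epsilon^{-1/2}\quad\text{if }a\in H^0,\qquad
\big\|\widehat{[a]}\big\|_{L^1}\lesssim1\quad\text{if }a\in H^1 .
\end{equation}

\begin{lemma}\label{calculus}
Consider the functions of the form
\[
\sum_{p=1}^4\epsilon^p[a_p]+\cO_{L^2}(\epsilon^{9/2}),\qquad a_p\in H^{5-p},
\]
whose spectrum is bounded uniformly in $\epsilon$. This class is stable under products and under multipliers $P(D)$ with smooth symbols. The coefficients $a_p$ transform by the formal rules of Subsection \ref{formal}.
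\end{lemma}

\begin{proof}
If $a,a'\in H^r$ with $r\geq1$, then $aa'\in H^r$. The projection $\chi$ changes the coefficients of $a$, $a'$ and $aa'$ by $\cO(\epsilon^r)$ in $L^2(dX)$, and keeps them bounded in $L^\infty$. Hence $[a][a']=[aa']+\cO_{L^2}(\epsilon^{r-1/2})$. We apply this to $\epsilon^{p+p'}[a_p][a'_{p'}]$ with $r=5-p-p'$ when $p+p'\leq4$. All other products are $\cO_{L^2}(\epsilon^{9/2})$ by \eqref{scaling}.

On $I_j$, the Taylor polynomial of $P$ at $jk_0$ of degree $4-p$ has an error $\cO(|k-jk_0|^{5-p})$. Since $k-jk_0=\epsilon\xi$, this error contributes $\cO_{L^2}(\epsilon^{9/2})$ to $P(D)\epsilon^p[a_p]$.
\end{proof}

Let $v^c$ solve the linear problem
\begin{equation}\label{vc}
\partial_tv^c+i\Omega v^c=-\epsilon^6[\partial_\tau v_{40}],\qquad v^c(0)=0 .
\end{equation}
Its spectrum lies in $I_0$. Since $e^{-it\Omega}$ is unitary, $\|v^c\|+\|\partial_tv^c\|\lesssim\epsilon^{7/2}$ on $[0,T_0/\epsilon^2]$. We define
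\[
\widetilde v=\sum_{p=1}^4\epsilon^p[v_p],\qquad V^a=S(D)(\widetilde v+v^c),\qquad \psi=[AE],\qquad \Psi=(\psi+\overline\psi)\be .
\]
The function $V^a$ is real-valued and belongs to $C^1([0,T_0/\epsilon^2],H^\infty)$.

\begin{proposition}\label{residual}
There is $\Res\in C([0,T_0/\epsilon^2],H^{s+1})$ such that
\begin{equation}\label{res}
\partial_tV^a+\partial_xF(V^a)=\partial_x\Res,\qquad \|\Res\|_{H^{s+1}}\lesssim\epsilon^{9/2}.
\end{equation}
Moreover, $Z=V^a-\epsilon\Psi$ satisfies
\begin{equation}\label{Z}
\|Z\|_{W^{s+1,\infty}}+\|\partial_tZ\|_{L^\infty}\lesssim\epsilon^2,\qquad \|Z\|_{H^s}\lesssim\epsilon^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{scaling}, $S(D)\widetilde v$ is $\cO(\epsilon)$ in $\cB^{s+1}$ and $\cO(\epsilon^{1/2})$ in $H^{s+1}$. Lemma \ref{flux} and the formula $F(V)=\int_0^1F'(\lambda V)V\,d\lambda$ show that $F(V)$ differs from its Taylor polynomial of degree four by $\cO(\|V\|_{\cB^{s+1}}^4\|V\|_{H^{s+1}})$ in $H^{s+1}$. Lemma \ref{calculus} applies to this polynomial. Also, by Lemma \ref{flux}, adding $v^c$ to $\widetilde v$ changes $G$ by $\cO_{H^{s+1}}(\epsilon\cdot\epsilon^{7/2})$. Therefore
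\[
G(\widetilde v+v^c)=\sum_{p=2}^4\epsilon^p[G_p]+\cO_{H^{s+1}}(\epsilon^{9/2}).
\]
In view of \eqref{diag} and \eqref{vc}, it remains to show that
\[
(\partial_t+i\Omega)\widetilde v+\partial_x\sum_{p=2}^4\epsilon^p[G_p]-\epsilon^6[\partial_\tau v_{40}]=\partial_x\cO_{H^{s+1}}(\epsilon^{9/2}).
\]
For $j\neq0$, the $j$-th harmonic of the left side is $\cO_{L^2}(\epsilon^{9/2})$ by \eqref{harm} and Lemmas \ref{reg} and \ref{calculus}. Its spectrum lies in $I_j$, where we may divide by $ik$. By \eqref{mean3} and \eqref{mean4}, the harmonic $j=0$ has the components
\[
\pm\partial_x\big(q(D)-q(0)\big)\big(\epsilon^3[v^\pm_{30}]+\epsilon^4[v^\pm_{40}]\big).
\]
These have the required form by Lemma \ref{calculus}, since $q'(0)=0$. This proves \eqref{res}.

Finally,
\[
Z=\epsilon\big(0,\,(q(D)-q_0)(\psi+\overline\psi)\big)^\top+S(D)\Big(\sum_{p=2}^4\epsilon^p[v_p]+v^c\Big).
\]
We have $|q(k)-q_0|\lesssim|k-k_0|$ and $(D-k_0)\psi=\epsilon[(D_XA)E]$. So \eqref{Z} follows from \eqref{scaling} and Lemma \ref{reg}. For the time derivative, note that $\epsilon[\partial_Xv_p]$ and $\epsilon^2[\partial_\tau v_p]$ are bounded in $L^2$, and hence in $L^\infty$.
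\end{proof}

\section{\textbf{Evolutionary equation for the error $W$}}

The system \eqref{isen} is symmetrized by $\diag(h'(\rho),1+\rho)$. The force $\partial_x\phi$ is a semilinear term: for $\rho$ small in $H^2$ it is Lipschitz in $\rho$, and the equation for $\phi$ gives $\|\phi\|_{H^{r+2}}\leq C_r\|\rho\|_{H^r}$ for all integers $r\geq0$. So the classical local theory of symmetric hyperbolic systems \cite{K75} applies. We use it in the following form: data in $H^\infty$ which are small in $H^2$ give a unique solution in $C^1([0,t_*),H^\infty)$, and this solution continues as long as its $H^2$ norm stays small.

Let $V$ correspond to the solution with $V(0)=V^a(0)$, and define $W$ by
\begin{equation}\label{W}
\partial_tW+F(V)-F(V^a)=-\Res,\qquad W(0)=0 .
\end{equation}
By \eqref{cons} and \eqref{res}, the error is $R:=V-V^a=\partial_xW$. In particular, $W$ is $C^1$ in time with values in $H^\infty$. Until the last step of the proof we work on an interval $[0,t_1]\subset[0,T_0/\epsilon^2]$ on which $V$ exists and
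\begin{equation}\label{boot}
\|W\|_{H^{s+1}}\leq\epsilon^2 .
\end{equation}
No constant will depend on $t_1$. By \eqref{W} and Lemma \ref{flux}, $\|\partial_tR\|_{H^{s-1}}\lesssim\epsilon^2$. Together with \eqref{Z}, this gives for $0\leq\lambda\leq1$
\begin{equation}\label{close}
V^a+\lambda R=\epsilon\Psi+\cO_{\cB^s}(\epsilon^2),\qquad \partial_tV=\epsilon\partial_t\Psi+\cO_{L^\infty}(\epsilon^2).
\end{equation}

We diagonalize and differentiate in one step, by setting
\[
w=(w^+,w^-)^\top=\Lambda(D)W,\qquad \Lambda(k)=(1+ik)^{s+1}S(k)^{-1}.
\]
Then $w$ is real-valued, and $\|w\|$ is equivalent to $\|W\|_{H^{s+1}}$. The letter $\cR$ will stand for any function of the form
\begin{equation}\label{R}
\cR=a(x,t)\partial_xw+\cO_{L^2}(\|w\|),\qquad |a|+|\partial_xa|+|\partial_ta|\lesssim1,
\end{equation}
where $a$ is a real $2\times2$ matrix. It may change from one occurrence to the next.

\begin{proposition}\label{erroreq}
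With $Bw=2\Lambda(D)Q\big(\Psi,\partial_x\Lambda(D)^{-1}w\big)$, we have
\begin{equation}\label{w}
\partial_tw+i\Omega w+\epsilon Bw=\epsilon^2\cR+\cO_{L^2}(\epsilon^{9/2}).
\end{equation}
\end{proposition}

\begin{proof}
We have $F(V)-F(V^a)=L(D)R+2\epsilon Q(\Psi,R)+\Gamma_f+\Gamma_g$, where
\[
\Gamma_f=\int_0^1\big(f'(V^a+\lambda R)-f'(0)-\epsilon f''(0)\Psi\big)R\,d\lambda
\]
and $\Gamma_g$ is defined in the same way. By \eqref{W} and \eqref{res}, it suffices to show that $\Lambda(D)(\Gamma_f+\Gamma_g)=\epsilon^2\cR$. Lemma \ref{flux} and \eqref{close} give
\[
\|\Gamma_f\|_{H^s}+\|\Gamma_g\|_{H^{s+1}}\lesssim\epsilon^2\|R\|_{H^s}\lesssim\epsilon^2\|w\| .
\]
Let $S_\infty=\lim_{|k|\to\infty}S(k)$. Since $\Lambda(k)=(ik)^{s+1}S_\infty^{-1}+\cO((1+|k|)^s)$, only $\partial_x^{s+1}\Gamma_f$ remains to be considered.

Put $a=\epsilon^{-2}\big(f'(V)-f'(0)-\epsilon f''(0)\Psi\big)$. By \eqref{close}, $\|a\|_{\cB^s}+\|\partial_ta\|_{L^\infty}\lesssim1$. The chain rule, applied to $f(V)-f(V^a)$, gives
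\[
\partial_x\Gamma_f=\epsilon^2a\,\partial_xR+\int_0^1\Big(f''(V^a+\lambda R)(\partial_xV^a,R)-\epsilon f''(0)(\partial_x\Psi,R)\Big)d\lambda .
\]
The integral is $\cO_{H^s}(\epsilon^2\|w\|)$ by \eqref{Z} and \eqref{close}. By Leibniz's rule and the Sobolev embedding, $\partial_x^s(a\partial_xR)=a\partial_x^{s+1}R+\cO_{L^2}(\|w\|)$. Finally, $\partial_x^{s+1}R=S_\infty\partial_xw+\cO_{L^2}(\|w\|)$. Hence $\partial_x^{s+1}\Gamma_f=\epsilon^2\cR$.
\end{proof}

\section{\textbf{The normal-form transform}}

\subsection{\textbf{Kernels}}
For a matrix $P(k,\ell)$, defined for $k\in I_1$ and $\ell\in\R$, let
\[
\Op(P)w=\iint e^{i(k+\ell)x}\,\widehat\psi(k)\,P(k,\ell)\,\widehat w(\ell)\,dk\,d\ell .
\]
We say that $P$ \emph{has order $r$} if it is analytic near $I_1\times\R$ and $\ell^{-r}P$ extends to an analytic function of $(k,1/\ell)$ near $I_1\times\{0\}$. Orders add under multiplication. The function $\kappa(k+\ell)$ has order $-2$. Therefore $S(k+\ell)^{\pm1}$ has order $0$, and $\omega(k+\ell)-\sqrt\gamma(k+\ell)$ has order $-1$. The same holds with $\ell$ in place of $k+\ell$. By \eqref{Q}, $Q_{k,\ell}$ has order $0$. It follows that
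\begin{equation}\label{b}
Bw=2\Re\Op(b)w,\qquad b(k,\ell)\eta=2i\ell\,\Lambda(k+\ell)\,Q_{k,\ell}\big(\be,\Lambda(\ell)^{-1}\eta\big),
\end{equation}
where $b$ has order $1$.

\begin{lemma}\label{kernel}
If $P$ has order $1$, then $\Re\Op(P)w=\cR$. If in addition $P(k_0,\cdot)=0$, then $\Re\Op(P)w=\epsilon\cR$.
\end{lemma}

\begin{proof}
Write $P=i\ell P_1(k)+P_0(k,\ell)$ with $P_1$ and $P_0$ bounded. Then
\[
\Op(P)w=(P_1(D)\psi)\,\partial_xw+\Op(P_0)w .
\]
The spectrum of $\psi$ lies in $I_1$, and \eqref{scaling} gives
\begin{equation}\label{psi}
\|\widehat\psi\|_{L^1}+\|\partial_t\widehat\psi\|_{L^1}\lesssim1 .
\end{equation}
The first claim follows from this and Young's inequality. If $P(k_0,\cdot)=0$, then $P/(k-k_0)$ also has order $1$. We repeat the argument for this kernel, with $\psi$ replaced by $(D-k_0)\psi=\epsilon[(D_XA)E]$. The function $[(D_XA)E]$ also satisfies \eqref{psi}, which proves the second claim.
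\end{proof}

In particular, $Bw=\cR$.

\subsection{\textbf{Construction and properties of $N$}}
For signs $\sigma,\sigma'\in\{+,-\}$ define
\[
\Phi^{\sigma\sigma'}(k,\ell)=\sigma\omega(k+\ell)-\sigma'\omega(\ell)-\omega_0,\qquad
m^{\sigma\sigma'}(\ell)=\frac{b^{\sigma\sigma'}(k_0,\ell)}{i\,\Phi^{\sigma\sigma'}(k_0,\ell)} .
\]

\begin{lemma}\label{resonance}
The matrix $m$ extends analytically to all of $\R$. Its diagonal entries have order $1$, and its off-diagonal entries have order $0$.
\end{lemma}

\begin{proof}
Write $\Phi(\ell)=\Phi^{\sigma\sigma'}(k_0,\ell)$. Suppose that $\ell\neq0,-k_0$. The moduli of $k_0$, $\ell$ and $k_0+\ell$ are then, in some order, $y_1$, $y_2$ and $y_1+y_2$ with $y_1,y_2>0$. As $\omega$ increases and $q$ decreases,
\[
0<\omega(y_1),\,\omega(y_2)<\omega(y_1+y_2)<\omega(y_1)+\omega(y_2).
\]
No signed sum of these three values of $\omega$ can vanish, so $\Phi(\ell)\neq0$. Two points remain.
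\begin{itemize}
\item $\Phi(0)=0$ only if $\sigma=+$. The zero is simple, because $\Phi'(0)=c_g-\sigma'q(0)\neq0$. It is cancelled by the factor $\ell$ in \eqref{b}.
\item $\Phi(-k_0)=0$ only if $\sigma'=+$. The zero is simple, because $\Phi'(-k_0)=\sigma q(0)-c_g\neq0$. The vector $\Lambda(-k_0)^{-1}(1,0)^\top$ is a multiple of $\be$. So $b^{\sigma+}(k_0,-k_0)=0$ by Lemma \ref{null}, and this zero is cancelled too.
\end{itemize}
Now let $|\ell|\to\infty$. If $\sigma=\sigma'$, then $\Phi(\ell)\to k_0(\sigma\sqrt\gamma-q_0)\neq0$, so $1/\Phi$ has order $0$ at infinity. Otherwise $\Phi(\ell)/\ell\to2\sigma\sqrt\gamma$, so $1/\Phi$ has order $-1$ there.
\end{proof}

We define the normal-form operator on real-valued functions by
\[
Nw=2\Re\big(\psi\,m(D)w\big).
\]

\begin{proposition}\label{normal}
{\rm (a)} $(\partial_tN)w+i\Omega Nw-Ni\Omega w=Bw+\epsilon\cR$.

{\rm (b)} The operator $M=N+N^*$ satisfies $\|M\|_{\mathcal L(L^2,L^2)}\lesssim1$, and it maps functions of the form \eqref{R} to functions of the same form.
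\end{proposition}

\begin{proof}
(a) We have $\partial_t\psi=-i\omega_0\psi+\epsilon[(\epsilon\partial_\tau A-c_g\partial_XA)E]$. The last bracket satisfies \eqref{psi}, since $\partial_\tau^2A\in H^2$. As in Lemma \ref{kernel}, it contributes $\epsilon\cR$ to $(\partial_tN)w$. The rest of the left side, minus $Bw$, is $2\Re\Op(P)w$ with
\[
P^{\sigma\sigma'}(k,\ell)=i\Phi^{\sigma\sigma'}(k,\ell)\,m^{\sigma\sigma'}(\ell)-b^{\sigma\sigma'}(k,\ell).
\]
The function $\Phi^{\sigma\sigma'}$ has order $0$ if $\sigma=\sigma'$, and order $1$ otherwise. So $P$ has order $1$ by Lemma \ref{resonance}. It vanishes at $k=k_0$, and Lemma \ref{kernel} gives (a).

(b) By Lemma \ref{resonance}, $m(\ell)=i\ell m_1+m_0+\cO((1+|\ell|)^{-1})$ with constant matrices $m_1$ and $m_0$, of which $m_1$ is diagonal. Thus $N=N_1\partial_x+N_0+N'$. Here $N_1=2\Re(\psi m_1)$ is diagonal, $N_0=2\Re(\psi m_0)$, and $N'$ is uniformly bounded from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$. The first-order terms cancel in $N+N^*$, and
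\[
M=(N_0+N_0^\top-\partial_xN_1)+(N'+N'^*).
\]
The first summand is a matrix which is bounded together with its derivatives in $x$ and $t$, so it preserves the form \eqref{R}. The second is bounded from $H^{-1}$ to $L^2$, and $\|\cR\|_{H^{-1}}\lesssim\|w\|$.
\end{proof}

\section{\textbf{Estimate of the error $W$}}

\subsection{\textbf{The modified energy}}
Let
\[
\cE_0=\tfrac12\|w\|^2+\epsilon\langle Nw,w\rangle=\tfrac12\langle(1+\epsilon M)w,w\rangle .
\]
By \eqref{w} and the skew-symmetry of $i\Omega$,
\begin{align*}
\frac{d\cE_0}{dt}={}&\epsilon\big\langle(\partial_tN+i\Omega N-Ni\Omega-B)w,\,w\big\rangle\\
&+\epsilon^2\big\langle(1+\epsilon M)\cR-MBw,\,w\big\rangle+\cO(\epsilon^{9/2}\|w\|).
\end{align*}
By Proposition \ref{normal} and $Bw=\cR$, the first two terms add up to $\epsilon^2\langle\cR,w\rangle$. Let $a$ be the matrix of this $\cR$ in \eqref{R}, and put $\alpha=a^{-+}-a^{+-}$. Integration by parts gives
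\begin{equation}\label{E0}
\frac{d\cE_0}{dt}=\epsilon^2\int\alpha\,w^-\partial_xw^+\,dx+\cO\big(\epsilon^2\|w\|^2+\epsilon^{9/2}\|w\|\big).
\end{equation}

The remaining integral can be removed because $w^+$ and $w^-$ travel at different speeds. Since $\omega(k)-\sqrt\gamma k$ is bounded and $Bw=\cR$, equation \eqref{w} implies
\[
\partial_tw+c\,\partial_xw=\cO_{L^2}(\|w\|+\epsilon^{9/2}),\qquad c=\diag(\sqrt\gamma,-\sqrt\gamma)+\epsilon\widetilde a,
\]
where the matrix $\widetilde a$ obeys the bounds in \eqref{R}. The function $\beta=\alpha/(c^{++}-c^{--})$ is therefore bounded together with $\partial_x\beta$ and $\partial_t\beta$. In the time derivative of $\int\beta w^+w^-dx$, the off-diagonal entries of $c$ multiply $w^\pm\partial_xw^\pm=\frac12\partial_x(w^\pm)^2$. Integrating by parts once more, we obtain
\begin{equation}\label{E1}
\frac{d}{dt}\int\beta\,w^+w^-\,dx=-\int\alpha\,w^-\partial_xw^+\,dx+\cO\big(\|w\|^2+\epsilon^{9/2}\|w\|\big).
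\end{equation}
We now set
\[
\cE=\cE_0+\epsilon^2\int\beta\,w^+w^-\,dx .
\]
By Proposition \ref{normal}(b), $\cE=\big(\frac12+\cO(\epsilon)\big)\|w\|^2$. By \eqref{E0} and \eqref{E1},
\begin{equation}\label{energy}
\frac{d\cE}{dt}\lesssim\epsilon^2\|w\|^2+\epsilon^{9/2}\|w\|\lesssim\epsilon^2\cE+\epsilon^7 .
\end{equation}

\subsection{\textbf{Proof of Theorem \ref{main}}}
Since $\cE(0)=0$, \eqref{energy} and Gronwall's inequality give $\cE\lesssim\epsilon^5$ on $[0,t_1]$. Hence
\[
\|W\|_{H^{s+1}}\lesssim\epsilon^{5/2}.
\]
For small $\epsilon$ this improves \eqref{boot} strictly. Moreover $\|V\|_{H^s}\lesssim\epsilon^{1/2}$, so the solution continues beyond $t_1$. By continuity, the solution exists and obeys these bounds on all of $[0,T_0/\epsilon^2]$.

Recover $(\rho,u)$ from $V$, and put $n=1+\rho$ and $T=n^{\gamma-1}$. This is a solution of \eqref{EP}, and $(n-1,u,T-1)$ is continuous in time with values in $H^\infty$. It is an analytic function of $V$ with linear part $(V_1,V_2,(\gamma-1)V_1)$. The nonlinear part is bounded in $H^s$ by a multiple of $\|V\|_{\cB^s}\|V\|_{H^s}\lesssim\epsilon^{3/2}$. Since $V=\epsilon\Psi+Z+\partial_xW$, we conclude from \eqref{Z} that
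\[
(n-1,u,T-1)^\top=\epsilon(\psi+\overline\psi)(1,q_0,\gamma-1)^\top+\cO_{H^s}(\epsilon^{3/2}).
\]
On the frequencies removed by $\chi$ we have $1+|k_0+\epsilon\xi|\lesssim|\epsilon\xi|$. Therefore
\[
\|\epsilon\psi-\epsilon AE\|_{H^{s_A}}\lesssim\epsilon^{s_A+1/2}\|A\|_{H^{s_A}}\lesssim\epsilon^{3/2}.
\]
As $s\geq s_A$, the last two estimates and \eqref{packet} prove the theorem. \qed

\end{document}
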